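\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\bff}{\mathbf f}
\newcommand{\bfr}{\mathbf r}
\newcommand{\bl}{\boldsymbol\ell}

\title{Necessary and sufficient conditions for an equation of state\\ in dry active matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the mechanical pressure of a dry active gas is independent of
its walls. For noninteracting overdamped particles in a thermal bath, with
arbitrary shape-dependent friction and a broad class of Markovian propulsion
mechanisms, we prove that this happens in exactly two cases. Either the particles
are in equilibrium, or they have a centre of friction and an active impulse that
depends on their internal state alone. In every other case the pressure at fixed
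bulk density is unbounded as the wall is varied. For any number of interacting
particles, we prove that the net force vanishes on every container if and only if
a local momentum source vanishes in every configuration. This identifies the
quorum-sensing and aligning interactions that are compatible with force balance.
\end{abstract}

\tableofcontents
\bigskip

The force that an ordinary fluid exerts on a wall is fixed by its bulk state. Two
independent arguments lead to this equation of state (EOS), one based on thermal
equilibrium and one on momentum conservation. Neither applies to dry active
particles, which propel themselves by pushing on a substrate. Solon \emph{et
al.}~\cite{Solon} found that wall torques, alignment and quorum sensing make the
pressure depend on the wall, and such a dependence has been measured for vibrated
discs~\cite{Junot}. Torque-free particles with pairwise forces nevertheless have
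an EOS~\cite{Takatori,Yang,SolonPRL}.

Fily, Kafri, Solon, Tailleur and Turner~\cite{Fily} explained these exceptions
through the \emph{active impulse}, the expected time integral of the future
propulsion force. For noninteracting particles with constant friction they proved
a sufficient condition for an EOS: the propulsion force evolves independently of
everything else and has zero stationary mean. The same mechanism operates for
corrugated walls~\cite{Nikola}, Ornstein--Uhlenbeck propulsion~\cite{Martin} and
chiral particles~\cite{Metzger}, while failures of the EOS have been reported for
dumbbells~\cite{Joyeux} and for particles with rotational inertia~\cite{Tiwari}.
Refs.~\cite{Granek,Yu} review the subject.

To our knowledge, no general necessary condition has been established. The usual
argument exhibits a source term in the momentum balance and evaluates it
numerically or approximately. A source term does not by itself rule out an EOS,
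because its average could vanish for every wall. This is what happens to the drag
force on a passive rod. To exclude such cancellations one has to control a
nonequilibrium steady state near a wall, and this state is rarely known.

This paper supplies the converse for overdamped dynamics. The idea is to use
narrow containers, in which a finely corrugated potential slows the motion of a
particle without slowing its internal dynamics. An identity that holds for every
such slowdown extends by analyticity to arbitrarily fast motion, and there the
steady state can be computed. In section~\ref{sec:ideal} we use this to show that
equilibrium and an effective momentum conservation are the only two origins of an
EOS in an ideal gas. The particles may have internal coordinates, anisotropic
friction and a propulsion mechanism that responds to their shape. In
section~\ref{sec:int} we treat interacting particles and apply the result to
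quorum sensing and alignment. The limits needed along the way are proved in two
appendices.

\section{Noninteracting particles}\label{sec:ideal}

\subsection{The model}

A particle has a position $\bfr=(x,\mathbf y)\in\mathbb R\times\mathbb T^{d-1}$,
with $d\ge1$, and a \emph{shape} $\theta$ in a closed connected manifold $S$. The
shape collects the other coordinates on which a wall can act, such as the
orientation of an elongated body. We write $q=(\bfr,\theta)\in Q$. The particle
also has an \emph{internal state} $s\in\Sigma$, on which walls do not act. It
evolves with a Markov generator $K(\theta)$, which is either an irreducible rate
matrix on a finite set or an elliptic diffusion operator on a closed connected
manifold. The stationary law $\pi_\theta$ of $K(\theta)$ has a positive density.
Both $S$ and $\Sigma$ may be single points.

In a potential $U(q)$, the probability density obeys
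\begin{equation}\label{FP}
\partial_t\cP=-\operatorname{div}J+K^\dagger\cP,\qquad
J=M\big[(F-dU)\,\cP-T\,d\cP\big].
\end{equation}
Here $T>0$ is the bath temperature and $M(\theta)$ is a symmetric positive-definite
mobility tensor on $Q$. The generalized force $F(\theta,s)$ is a one-form on $Q$
that includes propulsion, active torques and internal elastic forces. Its
positional components form the vector $\bff(\theta,s)$, and we set $A=f_x$. All
coefficients are smooth. Volumes are measured with the friction metric $M^{-1}$.
Another translation-invariant volume would only shift $F$ by the gradient of a
function of $\theta$.

A torque-free active Brownian particle has $S$ a point and $\Sigma$ a circle. A
self-propelled ellipse has $S$ a circle and $\Sigma$ a point. If only flat walls
are of interest, integrating out $\mathbf y$ gives a model of the same form with
$d=1$.

We assume that at least one of the following holds:
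\begin{itemize}
\item[(H1)] $K$ does not depend on the shape.
\item[(H2)] For some shape $\theta_0$, the map $s\mapsto\bff(\theta_0,s)$ is injective.
\end{itemize}
When the internal state is the propulsion force itself, as in the appendix of
Ref.~\cite{Fily}, (H2) holds however its dynamics is coupled to the shape.

\subsection{Force balance and pressure}

A \emph{container} is a bounded connected Lipschitz domain $\Omega\subset Q$ with a
reflecting boundary and a bounded, piecewise smooth potential $U$. Put
$w=e^{-U/T}$ and $\cP=wg$. The steady state is the unique normalized solution of
\begin{equation}\label{weak}
\cE(g,\phi)\equiv\int w\,\big[(T\,dg-Fg)\cdot M\,d\phi-g\,K\phi\big]=0
\quad\text{for all }\phi .
\end{equation}
Integrals include the variable $s$. The force on the container along $x$ is
$\Phi=T\int w\,\partial_xg$. Indeed, integrating by parts turns this expression
into $\langle\partial_xU\rangle$ plus the contact forces on steps and hard
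boundaries.

Introduce the one-form $\alpha=M^{-1}\partial_x$, so that $-\alpha\cdot v$ is the
drag along $x$ on a particle with generalized velocity $v$. Then
$Tw\,\partial_xg=A\cP-\alpha\cdot J$, and
\begin{equation}\label{force}
\Phi=\langle A\rangle-\int\alpha\cdot J .
\end{equation}
This is a version of the force--current relation of Ref.~\cite{Nikola}. We call a
container \emph{balanced} if $\Phi=0$. For a slab this means that the two walls
feel equal pressures, as in the piston test of Ref.~\cite{Solon}.

A \emph{wall} is defined like a container, except that $\Omega$ consists of the
half-space $x<0$, where $U=0$, and a bounded part in $x\ge0$. Let
$\cP_0(\theta,s)$ be the uniform steady state of unit density. A uniform bulk can
coexist with a wall only if $\cP_0$ carries no net current along $x$, and we then
call the bulk \emph{apolar}. In that case each wall has a unique steady state
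tending to $\rho_0\cP_0$ as $x\to-\infty$ (Appendix~\ref{app:half}). With
integrals taken per unit area, its pressure is
\begin{equation}\label{P}
P=T\int_{x=x_b}\cP+T\int_{x>x_b}w\,\partial_xg
 =T\int_{x=x_b}\cP+\int_{x>x_b}(A\cP-\alpha\cdot J)
\end{equation}
for any $x_b<0$.

\subsection{The two origins of an equation of state}\label{sec:thm}

\paragraph{Theorem 1.}
\emph{Under (H1) or (H2), the following are equivalent.
\begin{itemize}
\item[(i)] Every container is balanced.
\item[(ii)] The bulk is apolar and $P/\rho_0$ is the same for all walls.
\item[(iii)] The bulk is apolar and $P/\rho_0$ is bounded over all walls.
\item[(iv)] At least one of the following two conditions holds.
\begin{itemize}
\item[(E)] Equilibrium: $F=-dE$ for a function $E(\theta)$ independent of $s$.
\item[(M)] Effective momentum conservation: there are functions $X(q)$ and
$\psi(s)$ such that
\begin{equation}\label{M}
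\alpha=dX,\qquad A(\theta,s)+K(\theta)\psi(s)=0\quad\text{for all }\theta,s.
\end{equation}
\end{itemize}
\end{itemize}
The pressure is $P=\rho_0T$ in case (E). In case (M) the friction coefficient
$\gamma=\partial_xX$ is constant, and
\begin{equation}\label{EOS}
P=\rho_0\Big(T+\frac1\gamma\int\psi A\,\cP_0\Big).
\end{equation}}

The first condition in \eqref{M} says that the drag is proportional to the
velocity of one coordinate, $X/\gamma$, which we call the centre of friction. The
second says that a single function $\psi(s)$ is the active impulse at every shape,
so that a wall cannot alter it. Under (H1) it means that $A$ is independent of the
shape and has zero mean. For particles with a centre of friction and autonomous
internal dynamics, the condition of Ref.~\cite{Fily}, imposed on the normal
component of the force, is therefore also necessary.

The walls used in the proof are elaborate, but a failure of the EOS can be seen
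with simple ones. If the bulk is apolar and (iv) fails, there are arbitrarily weak
smooth potentials that change the pressure when added to a flat hard wall
(Appendix~\ref{app:weak}).

We first check that (iv) implies (ii), which extends the argument of
Ref.~\cite{Fily}. In case (E) the marginal density of $q$ is proportional to
$e^{-(E+U)/T}$. It carries no current and $A=0$, so \eqref{P} gives $P=\rho_0T$.

In case (M), $dX$ is translation invariant and $X$ is single valued, so
$X=\gamma x+X_0(\theta)$ with $\gamma$ constant. The bulk current $J_0$ then obeys
\begin{equation}\label{J0}
\gamma J_0^x=A\cP_0-dX_0\cdot J_0 .
\end{equation}
Both terms integrate to zero, by stationarity of $\langle\psi\rangle$ and
$\langle X_0\rangle$, so the bulk is apolar. Now multiply
$\operatorname{div}J=K^\dagger\cP$ by $X+\psi$ and integrate over $x>x_b$. Since
the total flux through $x=x_b$ vanishes, \eqref{P} becomes
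\begin{equation}
P=\int_{x=x_b}\big[T\cP+(X_0+\psi)J^x\big],
\end{equation}
which tends to a bulk quantity as $x_b\to-\infty$. Bulk stationarity of
$\langle X_0^2/2+\psi X_0\rangle$ gives
$\int(X_0+\psi)\,dX_0\cdot J_0=\int X_0A\cP_0$. Together with \eqref{J0}, this
yields \eqref{EOS}.

Clearly (ii) implies (iii). Appendix~\ref{app:pocket} shows that (iii) implies (i),
by placing an unbalanced container inside a wall as a deep well. The next three
subsections prove that (i) implies (iv).

\subsection{Narrow containers and hopping models}\label{sec:hop}

Let $\Gamma\subset Q$ be an embedded arc or loop, smooth except for finitely many
corners. Mark finitely many \emph{sites} on it, including the ends of an arc. They
cut $\Gamma$ into edges. Give each site $a$ a weight $m_a>0$. Give each edge a
conductance $\kappa>0$ and a point $c$, its \emph{bottleneck}, which may be an
endpoint. In the associated \emph{hopping model}, $s$ evolves with the generator
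$K$ of the occupied site, and the particle crosses an edge from $a$ to $b$ at the
rate
\begin{equation}\label{rates}
k(a\to b)=\frac{\kappa}{m_a}\,e^{W(a\to c)/T},\qquad W(a\to c)=\int_a^cF .
\end{equation}
The work $W$ is computed along the edge at fixed $s$. On an arc, the forward and
backward prefactors of all edges can be prescribed independently by choosing the
weights and conductances.

\paragraph{Reduction lemma.}
\emph{If every container is balanced, the steady state of every hopping model
satisfies
\begin{equation}\label{red}
\langle A\rangle=0\ \text{ on an arc},\qquad
\langle A\rangle=\cJ\oint_\Gamma\alpha\ \text{ on a loop},
\end{equation}
where $\cJ$ is the particle current around the loop.}

\medskip
The proof is in Appendix~\ref{app:red}. Rates of the form \eqref{rates} are
familiar from activated escape, where they are small. The lemma holds for all
rates, including those much larger than the rates of the internal dynamics.

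We will take several limits of hopping models. Their state space is compact, and
the stationary law is the unique probability measure with
$\langle\cL\phi\rangle=0$ for all smooth $\phi$, where $\cL$ is the generator. It
therefore depends continuously on the rates. If $\cL$ is proportional to
$\cL_1+\delta\cL_0$, every weak limit point of the stationary law as $\delta\to0$
obeys
\begin{equation}\label{avg}
\langle\cL_1\phi\rangle=0\ \text{ for all }\phi,\qquad
\langle\cL_0\phi\rangle=0\ \text{ whenever }\cL_1\phi=0 .
\end{equation}

\subsection{Open channels: the necessity of an active impulse}\label{sec:open}

Assume (i). Take an arc with two sites $a,b$ and put the bottleneck at $b$. Choose
the forward rate $\varepsilon k\,e^{W/T}$, with $W=W(a\to b)$, and the backward
rate $k$. Let $p_a,p_b$ be the stationary measures of $s$ on the two sites. For
smooth $\chi(s)$,
\begin{equation}
\int(\chi-k^{-1}K_b\chi)\,dp_b=\varepsilon\int e^{W/T}\chi\,dp_a,\qquad
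\int K_a\chi\,dp_a+\int K_b\chi\,dp_b=0 .
\end{equation}
Taking $\chi=1$ shows that $p_b$ has mass $O(\varepsilon)$. As $\varepsilon\to0$
and $k\to\infty$, it follows that
\begin{equation}\label{exc}
p_a\to\pi_a,\qquad \varepsilon^{-1}p_b\to e^{W/T}\pi_a .
\end{equation}
The first limit and \eqref{red} give $\int A(\theta,\cdot)\,d\pi_\theta=0$ for
every shape. Fix a shape $\theta_0$, chosen as in (H2) if that hypothesis holds.
By the Fredholm alternative we can solve $K(\theta_0)\psi=-A(\theta_0,\cdot)$.
Define the momentum source
\begin{equation}
R(\theta,s)=A(\theta,s)+K(\theta)\psi(s),
\end{equation}
which vanishes at $\theta_0$. Hops do not change $\psi$, so
$\langle K\psi\rangle=0$ and $\langle R\rangle=\langle A\rangle=0$. If $a$ has
shape $\theta_0$ and $b$ has shape $\theta\ne\theta_0$, the second limit in
\eqref{exc} gives
\begin{equation}\label{test}
\int e^{W/T}R(\theta,s)\,d\pi_{\theta_0}(s)=0 .
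\end{equation}

We now vary the arc. Let it consist of a small translation $\bl$ at shape
$\theta_0$, a fixed change of shape at constant position, and a small translation
$\bl'$ at shape $\theta$. Then
\begin{equation}
W=\bl\cdot\bff(\theta_0,s)+W_0(s)+\bl'\cdot\bff(\theta,s).
\end{equation}
Under (H1) we have $R=A(\theta,\cdot)-A(\theta_0,\cdot)$. The choice
$\bl'=-\bl=z\,\mathbf e_x$ gives $W=W_0+zR$. Differentiating \eqref{test} at $z=0$
yields $\int e^{W_0/T}R^2\,d\pi_{\theta_0}=0$, so $R=0$.

Under (H2), take $\bl'=0$. The left side of \eqref{test} is an entire function of
$\bl$, so it vanishes for all $\bl$. The functions
$e^{\bl\cdot\bff(\theta_0,s)/T}$ span an algebra that contains the constants and
separates the points of $\Sigma$. By the Stone--Weierstrass theorem this algebra
is dense, and again $R=0$.

The second condition in \eqref{M} is thus always necessary. If $\alpha$ is exact,
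we have obtained (M).

\subsection{Closed channels: a centre of friction or equilibrium}

Suppose now that $\alpha$ is not exact, which requires $\dim Q\ge2$. Since
$A=-K\psi$, every hopping model has $\langle A\rangle=0$. By \eqref{red}, no
current can flow around a loop with $\oint\alpha\ne0$. We show that this absence
of ratchet currents~\cite{Reimann} forces equilibrium.

\paragraph{The supply of loops.}
We need two facts.
\begin{itemize}
\item[(a)] A sufficiently short piece of any smooth curve lies on an embedded loop
with $\oint\alpha\ne0$.
\item[(b)] A translation-invariant one-form $\beta$ with zero circulation around
all such loops is exact.
\end{itemize}
A non-exact form has nonzero circulation around some embedded loop. To see this,
put a loop with nonzero circulation in general position and, if $\dim Q=2$, split
it at its crossings. Two embedded loops can be made disjoint by translating one of
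them along $x$. They can then be joined by a thin band into one embedded loop,
whose circulations are arbitrarily close to the sums, or to the differences, of
the original ones.

For (a), join a fixed loop with $\oint\alpha\ne0$ to a very small loop containing
the given piece, attaching the band outside that piece. For (b), suppose that
$\beta$ is not exact. There is then a loop on which only $\oint\alpha$ is nonzero
and another on which only $\oint\beta$ is nonzero. Joining them makes both
nonzero, a contradiction.

\paragraph{The absence of currents.}
Put two sites $a,b$ of unit weight on a loop with $\oint\alpha\ne0$. Let its two
edges have bottlenecks $c_1,c_2$ and a common conductance $\kappa\to0$. By
\eqref{avg}, $p_a\to\mu_a\pi_a$ and $p_b\to\mu_b\pi_b$ with $\mu_a+\mu_b=1$. The
net current vanishes on each edge, so
\begin{equation}\label{stall}
\frac{\int e^{W(a\to c_1)/T}d\pi_a}{\int e^{W(b\to c_1)/T}d\pi_b}
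=\frac{\mu_b}{\mu_a}=
\frac{\int e^{W(a\to c_2)/T}d\pi_a}{\int e^{W(b\to c_2)/T}d\pi_b}.
\end{equation}
The right side does not depend on $c_1$. Comparing $c_1=a$ with $c_1=b$ gives
\begin{equation}\label{CS}
\int e^{W/T}d\pi_a\int e^{-W/T}d\pi_b=1,
\end{equation}
where $W$ is the work from $a$ to $b$ along the first edge. When $\pi_a=\pi_b$,
this is the equality case of the Cauchy--Schwarz inequality, and $W$ is
independent of $s$.

Under (H2), use (a) to apply this to short translations at shape $\theta_0$. We
find that $\bff(\theta_0,\cdot)$ is constant. Hence $\Sigma$ is a point, and (H1)
holds as well. Under (H1), we have $\pi_a=\pi_b$ for all sites, so (a) shows that
$F$ is independent of $s$. Equation~\eqref{stall} then says that $\oint F=0$, and
(b) gives $F=-dE$.

Since $F$ is exact and translation invariant, $\bff$ is constant. Its tangential
components vanish because $E$ is single valued, and $A$ vanishes because it has
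zero mean. Thus $E$ depends only on $\theta$, which is (E). This completes the
proof of Theorem~1.

\subsection{Wall torques and anisotropic friction}

For a torque-free active Brownian particle, $A=f\cos s$ and $K=D_r\partial_s^2$.
Then $\psi=(f/D_r)\cos s$, and \eqref{EOS} gives the known pressure
$P=\rho_0[T+f^2/(2\gamma D_r)]$.

Suppose instead that the propulsion direction is a shape coordinate, as for an
ellipse. Then $\Sigma$ is a point, and both (E) and (M) require $A\equiv0$. No
choice of friction tensor, chirality or internal torque can restore the EOS.

Finally, consider a rod with friction coefficients
$\gamma_\parallel\ne\gamma_\perp$. Here
$\alpha\cdot\partial_x=\gamma_\parallel\cos^2\theta+\gamma_\perp\sin^2\theta$ is
not constant, so $\alpha$ is not exact. The rod has an EOS only in equilibrium. In
particular it has none when driven by a nonzero force that has zero mean and
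evolves independently of the rod. Decoupled propulsion ceases to be sufficient
when there is no centre of friction.

\section{Interacting particles}\label{sec:int}

We now consider $N$ identical particles, with
\begin{equation}
\partial_t\cP=-\sum_i\operatorname{div}_iJ_i+K_N^\dagger\cP,\qquad
J_i=M(\theta_i)\big[(F_i-dU(q_i))\,\cP-T\,d_i\cP\big].
\end{equation}
The forces $F_i$ may depend on all coordinates and internal states, and need not
be pairwise or reciprocal. The generator $K_N$ acts on $\Sigma^N$, is irreducible
or elliptic as before, and may depend on all the $q_i$. Both are smooth,
translation invariant and symmetric under relabelling. The interactions have a
finite range $r_0$: if two groups of particles are more than $r_0$ apart, each
feels the forces it would feel alone, and $K_N$ is the sum of their generators.

Let $A_N=\sum_if_{i,x}$. The force on a container is
$\Phi=\langle A_N\rangle-\sum_i\int\alpha(q_i)\cdot J_i$.

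\paragraph{Theorem 2.}
\emph{Let $d\ge2$, with periods larger than $5r_0$. Suppose that $\alpha$ is exact
and that an isolated particle satisfies (H2). Fix any $N\ge1$. Every container
holding $N$ particles is balanced if and only if there is a function $\psi$ on
$\Sigma$ such that
\begin{equation}\label{RN}
R_N\equiv A_N+K_N\sum_i\psi(s_i)=0
\end{equation}
for all positions, shapes and internal states.}

\medskip
Exactness of $\alpha$ holds for the usual constant scalar friction. If it fails
and $\Sigma$ has more than one point, Theorem~1 shows that a single particle
already unbalances some container.

Sufficiency is immediate. The drag term vanishes by stationarity of
$\langle\sum_iX(q_i)\rangle$, and $\langle A_N\rangle=\langle R_N\rangle$ by
stationarity of $\langle\sum_i\psi(s_i)\rangle$. For necessity, we must recover an
$N$-body function using a one-body potential that is common to all particles and
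does not act on $s$. Appendix~\ref{app:red} proves the reduction lemma for any
$N$. Each particle hops with the rates \eqref{rates}, the work being computed with
the other particles held at their sites.

\subsection{Sealed compartments}

We first show that the particles can be handled separately. Take finitely many
disjoint arcs with sites, which we call compartments. A compartment may be a
single site. Assign each particle to a compartment, and forbid hops between
compartments. For an assignment $\eta$, let $\Phi(\eta)$ be the stationary mean of
$A_N$. We claim that $\Phi(\eta)=0$ for every $\eta$.

Since $\dim Q\ge2$, the compartments can be linked in sequence to form one
embedded arc. Give the $j$th link the forward prefactor $\delta\varepsilon_j$ and
the backward prefactor $\delta$, and let $\delta\to0$. Equations~\eqref{red} and
\eqref{avg} give
\begin{equation}\label{mix}
\sum_\eta\mu(\eta)\,\Phi(\eta)=0 .
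\end{equation}
Here $\mu$ is the stationary law of a finite Markov chain on assignments. Its
forward rates across link $j$ are $\varepsilon_j$ times positive constants, and
its backward rates are positive constants. These constants may depend on $\eta$.

By the Markov chain tree theorem~\cite{Schnakenberg}, $\mu(\eta)$ is proportional
to the sum, over spanning trees directed towards $\eta$, of the product of their
rates. Let $n_j(\eta)$ be the number of particles beyond link $j$. Each such tree
contains a path to $\eta$ from the state with all particles in the first
compartment. Its weight is therefore divisible by
$\prod_j\varepsilon_j^{n_j(\eta)}$. This monomial is attained: take a path of
forward hops, and direct all other states by backward hops.

If some $\Phi(\eta)$ is nonzero, choose one with the smallest $\sum_jn_j(\eta)$.
After removing the normalization, \eqref{mix} is a polynomial identity. The only
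terms contributing to $\prod_j\varepsilon_j^{n_j(\eta)}$ come from relabellings of
$\eta$. They have positive coefficients and the same value of $\Phi$, so they
cannot cancel. This proves the claim.

\subsection{Isolating the momentum source}

Put the particles on $N$ isolated sites of shape $\theta_0$. The claim gives
$\int A(\theta_0,\cdot)\,d\pi_{\theta_0}=0$, so we can define $\psi$ as in
section~\ref{sec:open}. An isolated particle of shape $\theta_0$ then has $R_1=0$.
We prove that $R_n\equiv0$ by induction on $n\le N$. By continuity it is enough to
consider distinct points $b_1,\dots,b_n\in Q$.

Choose points $c_1,\dots,c_n$ of shape $\theta_0$, far from each other and from
all the $b_j$. Join $c_j$ to $b_j$ by disjoint arcs, each staying more than $2r_0$
from the other $c_i$. Such arcs exist because, for $d\ge2$, removing disjoint balls
and arcs attached to them leaves the space connected. Prolong the $j$th arc by a
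straight segment from $c_j$ to $a_j=c_j-\bl_j$. The vector $\bl_j$ ranges over a
small open set with $|\bl_j|<r_0$, for which the arc stays embedded.

Seal particle $j$ in the compartment with sites $a_j,b_j$ and bottleneck $c_j$.
Leave the other $N-n$ particles on remote isolated sites of shape $\theta_0$. Let
$B\subset\{1,\dots,n\}$ be the set of particles at their sites $b_j$. We can take
the forward and backward rates of particle $j$ to be
\begin{equation}
\varepsilon k\,e_j\quad\text{and}\quad k\,\nu_j(B,s),\qquad
e_j=e^{\bl_j\cdot\bff(\theta_0,s_j)/T},\quad \nu_j=e^{W(b_j\to c_j)/T}.
\end{equation}
By construction $e_j$ is independent of $B$, and $\nu_j$ is independent of all the
$\bl_i$.

The stationary fluxes between $|B|=l$ and $|B|=l+1$ are equal, so the stationary
measure $p_B$ has mass $O(\varepsilon^{|B|})$. For $u_B=\varepsilon^{-|B|}p_B$ and
smooth $\chi$, stationarity reads
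\begin{equation}
\int\chi\sum_{j\in B}\nu_j\,du_B=\sum_{j\in B}\int\chi\,e_j\,du_{B\setminus j}
+O(\varepsilon+k^{-1}).
\end{equation}
Let $\varepsilon\to0$ and $k\to\infty$. As in \eqref{exc}, $u_\emptyset$ tends to
$\pi_{\theta_0}^{\otimes N}$, and induction on $|B|$ gives
\begin{equation}
u_B\to h_B\prod_{j\in B}e_j\;\pi_{\theta_0}^{\otimes N},\qquad
h_\emptyset=1,\quad h_B=\frac{\sum_{j\in B}h_{B\setminus j}}{\sum_{j\in B}\nu_j(B,s)} .
\end{equation}
The functions $h_B$ are positive and independent of the $\bl_i$.

By the finite range and the induction hypothesis, $R_N$ vanishes unless
$B=\{1,\dots,n\}$, where it equals $R_n(b,s)$. The identity
$\langle R_N\rangle=\langle A_N\rangle=0$ therefore gives
\begin{equation}
\int R_n(b,s)\,h_{\{1,\dots,n\}}(s)\,
\exp\Big[\frac1T\sum_{j=1}^n\bl_j\cdot\bff(\theta_0,s_j)\Big]
d\pi_{\theta_0}^{\otimes n}=0 .
\end{equation}
This extends analytically to all $\bl_1,\dots,\bl_n$. By (H2) and the
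Stone--Weierstrass theorem, $R_n(b,\cdot)=0$. Theorem~2 follows.

\subsection{Quorum sensing and aligning torques}

Consider active Brownian discs in two dimensions, with reciprocal forces,
propulsion $f_i(\cos s_i,\sin s_i)$ and
$K_N=\sum_i(D_i\partial_{s_i}^2+\omega_i\partial_{s_i})$. The amplitudes $f_i$ and
rotational diffusivities $D_i$ depend on the positions. The angular velocities
$\omega_i$ may also depend on the orientations. An isolated particle has
$f_i=f_0\ne0$, $D_i=D_0$ and $\omega_i=0$. This fixes $\psi=(f_0/D_0)\cos s$ up to
a constant, and \eqref{RN} becomes
\begin{equation}\label{ABP}
\sum_i\Big[\Big(f_i-\frac{f_0}{D_0}D_i\Big)\cos s_i
-\frac{f_0}{D_0}\,\omega_i\sin s_i\Big]=0 .
\end{equation}

\paragraph{Quorum sensing.}
For $\omega_i=0$, all containers are balanced if and only if $f_i/D_i=f_0/D_0$ in
every configuration, that is, if the persistence length is constant. At constant
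$D_i$, every modulation of the speed breaks the balance. Refs.~\cite{Solon,Fily}
observed such a breakdown numerically for particular modulations. The same
proportionality was noted in Ref.~\cite{Solon} for an ideal gas with an imposed
speed profile.

\paragraph{Aligning torques.}
For constant $f_i$ and $D_i$, the condition is $\sum_i\omega_i\sin s_i=0$. Suppose
that the torques are pairwise and rotation invariant. Rotating an isolated pair by
an angle $\varphi$ gives
$\omega_1\sin(s_1+\varphi)+\omega_2\sin(s_2+\varphi)=0$ for all $\varphi$. Hence
$\omega_1=\omega_2=0$ when $s_1\ne s_2$ modulo $\pi$, and everywhere by
continuity. Every nonzero pair torque therefore breaks the balance for all
$N\ge2$.

Three-body torques can preserve it. Let each triplet contribute
$\omega_1=H\sin(s_2-s_3)$ and its cyclic permutations, where $H$ is
$\sin(s_1-s_2)\sin(s_2-s_3)\sin(s_3-s_1)$ times a symmetric short-range function
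of the three positions. Then \eqref{ABP} holds identically.

\section{Conclusion}

For the ideal gases considered here, a wall-independent pressure is equivalent to
thermal equilibrium or to the effective momentum conservation \eqref{M}. Outside
these two cases the bulk state does not even bound the pressure. For interacting
particles, force balance on all containers is equivalent to the local identity
\eqref{RN}. Both criteria can be checked from the equations of motion, without
knowing any steady state.

The converse has been proved for overdamped dynamics, smooth interactions and
$T>0$. It remains open at finite mass, where the sufficient condition of
Ref.~\cite{Fily} also applies. Theorem~2 concerns exact balance at each particle
number, and we have not constructed the thermodynamic limit of an interacting gas
next to a wall.

It also matters that the friction is independent of $s$. If the whole generator of
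a torque-free active particle is multiplied by a positive function of an
independent Markov variable, the steady state factorizes and the EOS survives,
although the friction fluctuates. A classification for state-dependent friction
would have to include such random changes of time.

\appendix

\section{From containers to hopping models}\label{app:red}

This appendix proves the reduction lemma for any $N$. The first two steps use the
standard methods for thin domains~\cite{Hale} and layered media~\cite{BLP}.

Both appendices rely on the following facts about elliptic equations and
irreducible cooperative systems~\cite{GT,PW,AGM}. On a bounded connected domain,
the reflecting problem is Fredholm of index zero. Its kernel is spanned by a
positive function, and its adjoint kernel by the constants. With Dirichlet data on
part of the boundary, the problem is uniquely solvable and preserves order. Where
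the coefficients are smooth, the strong maximum principle and Hopf's boundary
lemma hold. So does Harnack's inequality: on a compact interior set, the maximum
of a nonnegative solution over $q$ and $s$ is at most a fixed multiple of its
minimum.

Let $\Gamma$ be smooth, with arc length $t$ in the friction metric. For smooth
positive functions $m,\sigma$ on $\Gamma$, define
\begin{equation}\label{curve}
\cE_{m,\sigma}(g,\phi)=\int\Big[\sum_i\sigma(t_i)\,m_{(i)}\,\mathcal D_ig\,\partial_i\phi
-m^{\otimes N}g\,K_N\phi\Big]dt\,ds .
\end{equation}
Here $m_{(i)}=\prod_{j\ne i}m(t_j)$ and $\mathcal D_ig=T\partial_ig-F_ig$, where
$F_i$ now denotes the tangential component. Let $g$ solve
$\cE_{m,\sigma}(g,\cdot)=0$ with $\int m^{\otimes N}g=1$. Its current is
\begin{equation}\label{cur}
\cJ=-\sum_i\int\sigma(t_i)\,m_{(i)}\,\mathcal D_ig\;\zeta(t_i)\,dt\,ds,
\qquad\int\zeta\,dt=1 .
\end{equation}
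Testing with one-body functions of $t_i$ shows that $\cJ$ is independent of
$\zeta$ and vanishes on an arc. Set
$\Phi(m,\sigma)=\langle A_N\rangle-\cJ\int_\Gamma\alpha$. We show that this
vanishes for $m=\sigma$, then for $m>\sigma$, and then in general.

We will use the bound
$-\int gK_Ng\,ds\ge c\|g\|^2_{H^1(\Sigma^N)}-C\|g\|^2_{L^2(\Sigma^N)}$, which is
trivial for finite $\Sigma$. In each limit we normalize $g$ in $L^2$ and obtain a
nonzero nonnegative limit. The probability normalization then passes to the limit
as well.

\subsection{Thin tubes}

Take as container the tube of radius $\varepsilon$ around $\Gamma$, with a weight
$w(t)$. Write the normal coordinates as $\varepsilon z$, with $|z|<1$. Choosing
$\phi=g$ in the $N$-particle form of \eqref{weak} bounds $\partial_tg$,
$\varepsilon^{-1}\partial_zg$ and the $s$-derivatives of $g$ in $L^2(dt\,dz\,ds)$.
A subsequence converges strongly in $L^2$ and weakly in $H^1$ to a function
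independent of $z$. In the coordinates $(t,\varepsilon z)$ the metric is Euclidean
up to $O(\varepsilon)$. Testing with functions of $(t,s)$ therefore shows that the
limit solves $\cE_{w,w}(g,\cdot)=0$.

In the tube, $\alpha=dY+(\int_\Gamma\alpha)\,\zeta\,dt+O(\varepsilon)$ for a
single-valued function $Y$. To construct $Y$, integrate the tangential components
along $\Gamma$ and extend linearly in the normal directions. The term $dY$ does not
contribute to the drag, by stationarity. Thus the force on the tube tends to
$\Phi(w,w)$, and $\Phi(w,w)=0$.

\subsection{Corrugated potentials}

Let $m>\sigma$. Define $\beta(t)>0$ by $I_0(\beta)^2=m/\sigma$, where $I_0$ is the
modified Bessel function, and set
\begin{equation}
w_\varepsilon(t)=m(t)\,e^{\beta(t)\sin(t/\varepsilon)}/I_0(\beta(t)).
\end{equation}
On a loop we choose $\varepsilon$ so that this is periodic. The weights
$w_\varepsilon$ are bounded above and below, and $w_\varepsilon\to m$ and
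$1/w_\varepsilon\to1/\sigma$ weakly. The steady states $g_\varepsilon$ of
$\cE_{w_\varepsilon,w_\varepsilon}$ are bounded in $H^1$, so a subsequence
converges strongly in $L^2$ to some $g$.

Let $\tau_\varepsilon(t)=c_\varepsilon\int_0^t\sigma/w_\varepsilon$, where
$c_\varepsilon\to1$ is chosen to preserve the length of $\Gamma$. Then
$\tau_\varepsilon(t)\to t$ uniformly. For the test function
$\phi(\tau_\varepsilon(t_1),\dots,\tau_\varepsilon(t_N),s)$, the $i$th term of
\eqref{curve} is
\begin{equation}
c_\varepsilon\int\sigma(t_i)\,
\mathcal D_i\big(w_{\varepsilon,(i)}\,g_\varepsilon\big)\,
(\partial_i\phi)\circ\tau_\varepsilon\;dt\,ds,
\end{equation}
because $w_{\varepsilon,(i)}$ does not depend on $t_i$. The product
$w_{\varepsilon,(i)}g_\varepsilon$ converges weakly to $m_{(i)}g$. Its
$t_i$-derivative is bounded in $L^2$, so it converges weakly too. The term
containing $K_N$ converges directly, and hence $\cE_{m,\sigma}(g,\cdot)=0$. The
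current converges by the same argument, with $\zeta$ proportional to
$\tau_\varepsilon'$ in \eqref{cur}. Therefore $\Phi(m,\sigma)=0$ for $m>\sigma$.

\subsection{Continuation to fast motion}

Now let $m,\sigma$ be arbitrary. The form $\lambda^{1-N}\cE_{\lambda m,\sigma}$ is
affine in $\lambda$. For every $\lambda>0$, the map
\[
g\mapsto\Big(\lambda^{1-N}\cE_{\lambda m,\sigma}(g,\cdot),\ \int m^{\otimes N}g\Big)
\]
is an isomorphism from $H^1$ onto the pairs consisting of a functional that
annihilates constants and a real number. Its inverse is analytic in $\lambda$, and
so is $\Phi(\lambda m,\sigma)$. This function vanishes for large $\lambda$, where
$\lambda m>\sigma$. It therefore vanishes at $\lambda=1$.

\subsection{Concentration on sites}

Fix $\sigma$ and the sites of a hopping model. Add auxiliary sites, with positive
weights, until every edge is shorter than a length $l$ to be chosen below. Take
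$m=\delta+\sum_am_a\beta_a$, where $\beta_a$ is a smooth probability density
supported within $\delta$ of $a$. For small $\delta$, the Cauchy--Schwarz
inequality on each edge gives
\begin{equation}\label{Poinc}
\int u^2\,dt\le3l^2\int(u')^2\,dt+C\int u^2m\,dt,
\end{equation}
with $C$ independent of $\delta$. Choose $l$ so that
$2\sqrt3\,l\max\sigma\max|F_i|<T\min\sigma$. In the identity
$\cE_{m,\sigma}(g,g)=0$, the force terms can then be absorbed using \eqref{Poinc}.
With the normalization $\int m^{\otimes N}g^2=1$, we obtain
\begin{equation}\label{bound}
\sum_i\int m_{(i)}\big[g^2+(\partial_ig)^2\big]dt\,ds
+\int m^{\otimes N}\|g\|_{H^1(\Sigma^N)}^2\,dt\le C .
\end{equation}

By \eqref{bound}, the constant background in $m$ contributes $O(\delta)$ to the
normalization and $O(\sqrt\delta)$ to \eqref{curve} for smooth $\phi$. On each
product of densities $\beta_a$, the mean square deviation of $g$ from its average
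over $t$ is $O(\delta)$. These averages are bounded in $H^1(\Sigma^N)$, so along a
subsequence they converge in $L^2$ to limits that are not all zero. Averaging over
all coordinates but $t_i$ gives functions that converge weakly, together with
their $t_i$-derivatives, and take those limiting values at the sites.

The limit $g$ thus solves \eqref{curve} with $m=\sum_am_a\delta_a$. Test functions
supported inside an edge show that $\sigma\mathcal D_ig$ is constant along it.
Integrating this first-order equation from $a$ to $b$ gives
\begin{equation}
-\sigma\mathcal D_ig=\frac{T\,[\,g(a)-e^{-W(a\to b)/T}g(b)\,]}{Z(a,b)},\qquad
Z(a,b)=\int_{[a,b]}e^{-W(a\to t)/T}\frac{dt}{\sigma(t)} .
\end{equation}
Hence $g\prod_im_{a_i}$ is stationary for hopping with the rates
\begin{equation}\label{Zrates}
k(a\to b)=\frac{T}{m_aZ(a,b)} .
\end{equation}
The mean force and the current converge as well, so \eqref{red} holds for these
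rates.

To remove the auxiliary sites, multiply their weights by a common factor tending
to zero. Apply \eqref{avg}, with $\cL_1$ generating the hops out of these sites.
The limit lives on the original sites, and any function there extends to a
solution of $\cL_1\phi=0$ through the absorption probabilities. A particle that
hops from $a$ to the neighbouring auxiliary site $a'$ reaches the next original
site $b$ with probability $Z(a,a')/Z(a,b)$. The effective rate is therefore
\eqref{Zrates} for the original edge. The current is the mean of $\cL$ applied to
the total winding coordinate, and it converges by the same extension.

Finally, let $dt/\sigma$ tend on each edge to a point mass $T/\kappa$ at the
bottleneck. The rates \eqref{Zrates} tend to \eqref{rates}. Corners are handled by
rounding them, which changes the rates arbitrarily little. This proves the lemma.

\section{From containers to walls}

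In this appendix $N=1$, the bulk is apolar and $\rho_0=1$.

\subsection{The steady state next to a wall}\label{app:half}

Solve the stationary equation in $\Omega\cap\{x>-L\}$ with $\cP=\cP_0$ at $x=-L$.
The solution is positive and has no net flux through any cross-section. For $x<0$,
the ratio $h=\cP/\cP_0$ solves an equation that admits constants as solutions and
obeys the maximum principle. The current is $J=hJ_0-T\cP_0M\,dh$.

On every cross-section with $-L<x<0$ we have $\min h\le1\le\max h$. Otherwise $h$
would have an extremum on the whole boundary $x=-L$. Since $J_0$ carries no net
flux, Hopf's lemma would then give a nonzero net flux there. Harnack's inequality
now yields
\begin{equation}\label{har}
C^{-1}\le h\le C\quad\text{for }x\le-1/2,
\end{equation}
with $C$ independent of $L$ and of the wall.

To the left of a cross-section, $h$ lies between its extreme values $h_-$ and
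$h_+$ on that section. Harnack's inequality for $h-h_-$ and $h_+-h$ shows that the
oscillation shrinks by a fixed factor over each unit step to the left. Thus
$|h-1|\le Ce^{-c|x|}$, and interior estimates give the same decay for the
derivatives. Letting $L\to\infty$ along a subsequence gives the required steady
state. If $\cP'$ is another one, comparison gives
$(1-\delta)\cP\le\cP'\le(1+\delta)\cP$ for every $\delta>0$, so it is unique.

\subsection{An unbalanced container makes the pressure unbounded}\label{app:pocket}

Let $(\Omega_0,w_0)$ be a container with normalized steady state $w_0g_0$ and
force $\Phi_0\ne0$. Translate it into $1<x<x_1-1$. Consider the wall
$\Omega=\{x<x_1\}$ with $w=\Lambda w_0$ in $\Omega_0$ and $w=1$ elsewhere. Let
$\mathcal O$ be the part of $\{-1<x<x_1\}$ outside $\overline\Omega_0$. All norms
below are $H^1$ norms, and all constants are independent of $\Lambda$.

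In $\mathcal O$, split the steady state into two solutions, $g=g_1+g_2$. The first
equals $g$ at $x=-1$ and vanishes on $\partial\Omega_0$. The second vanishes at
$x=-1$ and equals $g$ on $\partial\Omega_0$. By \eqref{har} and interior
estimates, $\|g_1\|_{\mathcal O}\le C$, while
$\|g_2\|_{\mathcal O}\le C\|g\|_{\Omega_0}$.

A nonzero nonnegative solution sends a strictly positive flux into an absorbing
boundary. By comparison and the lower bound in \eqref{har}, the flux of $g_1$ is
therefore at least some $c>0$. It must be cancelled by the flux of $g_2$, which is
bounded by $C\|g_2\|_{\mathcal O}$. Hence
\begin{equation}
\|g\|_{\Omega_0}\ge c',\qquad\|g\|_{\mathcal O}\le C'\|g\|_{\Omega_0}.
\end{equation}

Extend any test function on $\Omega_0$ boundedly to one supported in $x>0$.
Equation~\eqref{weak} then shows that the form $\cE_0$ of the container satisfies
\[
|\cE_0(g,\phi)|\le C\Lambda^{-1}\|g\|_{\Omega_0}\|\phi\|_{\Omega_0}.
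\]
By the Fredholm property, $g=c_\Lambda[g_0+O(\Lambda^{-1})]$ in $\Omega_0$, with
$c_\Lambda\ge c''>0$ for large $\Lambda$. Substituting in \eqref{P} with $x_b=-1$,
the force on the wall is
\begin{equation}
\Lambda c_\Lambda\big[\Phi_0+O(\Lambda^{-1})\big].
\end{equation}
This diverges as $\Lambda\to\infty$, so (iii) implies (i).

\subsection{Weak smooth potentials suffice}\label{app:weak}

Fix a wall. Let $\xi$ be a bounded functional on $H^1$, supported in $x\ge0$, with
$\xi(1)=0$. We first show that $\cE(u,\cdot)=\xi$ has a unique solution
$u=\mathcal G\xi$ decaying as $x\to-\infty$, and that $\mathcal G$ is bounded into
$H^1(\{x>-1\})$.

Uniqueness follows by comparison with $\pm\delta g$. For existence, impose $u=0$
at $x=-L$. The net flux in $x<0$ vanishes, so the argument of
Appendix~\ref{app:half} gives $|u|\le Ce^{-c|x|}\max_{x=-1}|u|$ for $x\le-1$. This
maximum is at most $C\|\xi\|$, uniformly in $L$. Otherwise we could divide by it
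and pass to a limit, using interior estimates and the Dirichlet problem in $x>-2$.
The limit would be a nonzero decaying solution with $\xi=0$, which is impossible.
Letting $L\to\infty$ defines $\mathcal G$.

Let $\cE_\tau$ be the form for the potential $\tau U$. Taking $\mathcal G$ at any
real $\tau_0$, we have
$g_\tau=g_{\tau_0}-\mathcal G(\cE_\tau-\cE_{\tau_0})g_\tau$. The Neumann series
shows that $P[\tau U]$ is analytic in $\tau$ near $\tau_0$, and hence on the whole
real line.

If (iv) fails, Appendix~\ref{app:pocket} provides a potential $U$ in front of a
flat hard wall with $P[U]\ne P[0]$. Some Taylor coefficient of positive order of
$P[\tau U]$ at $\tau=0$ is then nonzero. This coefficient is a finite sum of
products of fixed bounded operators and multiplications by powers of $U$. It is
therefore continuous under bounded almost-everywhere convergence of $U$, and it
stays nonzero for a smooth approximation $\tilde U$. Thus
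$P[\tau\tilde U]\ne P[0]$ for all sufficiently small $\tau\ne0$.

\end{document}
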